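# A short proof of strong desingularization functorial for regular morphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bierstone, Milman and Temkin proved that every variety of characteristic zero has a resolution by blow-ups with smooth centres that is functorial for all regular morphisms. We give a short proof, including the embedded statement, that quotes no theorem on resolution of singularities. The Hilbert–Samuel function is replaced by one integer, the arithmetic degree. Regular morphisms are handled by applying Hironaka's trick directly to homomorphisms of local rings.

## 1. Introduction

A *variety* is a scheme of finite type over a field of characteristic zero, or a finite disjoint union of such schemes. It need not be reduced, separated or equidimensional. Morphisms need not respect ground fields. A morphism is *regular* if it is flat with geometrically regular fibres. Empty blow-ups and empty divisors are ignored throughout.

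**Main Theorem.** *To every variety $X$ one can assign a finite sequence of blow-ups $X=X_0\leftarrow\dots\leftarrow X_t$, with smooth centres $C_j\subset X_j$, such that:*

1. *$X_t$ is smooth and its exceptional divisor has simple normal crossings.*
2. *For each $j$, either $C_j\subset\operatorname{Sing}X_j$, or $X_j$ is smooth and $C_j$ lies in the exceptional divisor. In particular, all centres lie over $\operatorname{Sing}X$.*
3. *For every regular morphism of varieties $X'\to X$, the sequence of $X'$ is the base change of the sequence of $X$.*
4. *Let $U\subset X$ be open and let $U\hookrightarrow Z$ be a closed embedding in a smooth variety. Blowing up the centres $C_j|_U$ gives a sequence $Z=Z_0\leftarrow\dots\leftarrow Z_t$ in which $X_j|_U$ is the strict transform of $U$. Each centre has normal crossings with the exceptional divisor of $Z_j\to Z$. This sequence commutes with regular morphisms $Z'\to Z$.*

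This is Theorem 1.1 of [BMT] in its precise form, namely Theorem 6.1 there together with its Addendum. A generically non-reduced component necessarily disappears in the process.

### Previous results

Resolution with smooth centres is due to Hironaka [H64]. The proof of the Main Theorem in [BMT] has four layers:

- functorial resolution of marked ideals [BM08];
- the presentation of the Hilbert–Samuel function by a marked ideal [BM97, Ch. III];
- a modification of the invariant, following a suggestion of Gabber, for morphisms of non-constant relative dimension;
- a factorization theorem for regular morphisms with an analysis of generic fibres, or alternatively a limit argument [BMT, §7].

Temkin's extension to quasi-excellent schemes [T12] takes this theorem as input. Włodarczyk [W15] reworks the second layer using division theorems. The short proofs in [W05] and [Ko] do not give smooth centres in $X_j$, and those in [ATW] and [McQ] use weighted blow-ups. See [T23] for a survey.

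The closest work is Villamayor's [Vi]. He replaces the Hilbert–Samuel function by the multiplicity for equidimensional varieties, and obtains compatibility with smooth morphisms and abstract isomorphisms.

### What is new

We keep the classical induction of the first layer and prove it in full. The other three layers are replaced by short lemmas, using three ideas.

- **Arithmetic degree as the main invariant.** It treats embedded components and components of different dimensions uniformly. Regular morphisms preserve it, with no correction for dimension.
- **Hironaka's trick for local homomorphisms.** Every other number in the algorithm is read off from closed subsets of blow-ups. Lemma 4 shows that regular morphisms preserve these numbers. We never compare ground fields, derivations or embeddings.
- **Induction on the drop in dimension measured from $X$.** This makes relative dimension irrelevant. All centres are defined globally on $X$, so no local resolutions have to be glued.

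The algorithm is not that of [BM97], and we do not claim that its centres are normally flat. Neither property is part of the theorem.

The following ideas are borrowed, and are proved here in the form needed. Test sequences and the trick behind Lemma 4 are Hironaka's [H77]. Maximal contact is due to Hironaka and Giraud [Gi]. Lemma 3 is a version of Villamayor's presentation of the multiplicity [Vi]. Our "problems" and their weights adapt the general basic objects of [EV], with non-embedded boundaries as in [CJS]. The monomial step follows [EV] and [Ko].

### Background used

Besides basic properties of blow-ups, we use local duality [BH, §3.5], the fibrewise flatness criterion [St, Tag 00MP], and the additivity and rank formulas for multiplicities [Mat, §14]. We also use two standard facts.

**(F1)** Let $(A,\mathfrak m)$ be a local ring of an equidimensional variety, and let $\mathfrak q$ be $\mathfrak m$-primary. Then $e(\mathfrak q)\ge e(\mathfrak m)$, with equality if and only if $\mathfrak m$ is integral over $\mathfrak q$ (Rees; [SH, §§11.2–11.3]).

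**(F2)** Let $Y\to V$ be separated and of finite type, and let $y$ be isolated in its fibre, with image $v$. There is an étale neighbourhood $(W,w)\to(V,v)$ with $\kappa(w)=\kappa(v)$ such that $Y\times_VW=Y^0\sqcup Y^1$, where $Y^0$ is finite over $W$ and has $y$ as its only point over $w$ [St, Tag 02LK].

## 2. Links and the arithmetic degree

A *link* is a flat local homomorphism $\varphi:\mathcal O_{X,x}\to\mathcal O_{X',x'}$ between local rings of varieties whose closed fibre is regular. A regular morphism induces a link at every point. A link is *tight* if $\mathfrak m_x$ generates $\mathfrak m_{x'}$. Equivalently, the two rings have the same dimension.

Given a link, lift a regular system of parameters of its closed fibre to $t_1,\dots,t_r\in\mathcal O_{X',x'}$. This factors the link as
$$\mathcal O_{X,x}\to\mathcal O_{X\times\mathbb A^r,(x,0)}\to\mathcal O_{X',x'}.\tag{1}$$
The second map is flat by the fibrewise criterion, so it is a tight link.

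For an associated point $\xi$ of $X$, let $Y_\xi$ be its reduced closure and put $\ell_\xi=\operatorname{length}H^0_{\mathfrak m_\xi}(\mathcal O_{X,\xi})\geq1$. The *arithmetic degree* (cf. [BaM]) is
$$\mu(x)=\sum_\xi \ell_\xi\,e_x(Y_\xi).$$
Here $e_x(Y)$ is the multiplicity of $Y$ at $x$, taken to be $0$ if $x\notin Y$. We always have $\mu\ge1$, and $\mu=1$ at smooth points.

**Lemma 1.** *For every link, $\mu(x')=\mu(x)$.*

*Proof.* The first map in (1) replaces each $Y_\xi$ by $Y_\xi\times\mathbb A^r$ and changes no term of the sum. It remains to treat tight links. For $(A,\mathfrak m)=\mathcal O_{X,x}$ we use a form of Vasconcelos's formula [Va]:
$$\mu(x)=\sum_i\lim_{k\to\infty}\frac{i!}{k^i}\operatorname{length}\operatorname{Hom}_A\big(A/\mathfrak m^k,H^i_{\mathfrak m}(A)\big).\tag{2}$$

To prove it, write $A$ as a quotient of a regular local ring $R$ and put $K_i=\operatorname{Ext}_R^{\dim R-i}(A,R)$. This module has dimension at most $i$. By local duality over $R_{\mathfrak p}$, its length at a prime $\mathfrak p$ with $\dim R/\mathfrak p=i$ is the length of $H^0_{\mathfrak p}(A_{\mathfrak p})$. By local duality over $R$, the length in (2) is that of $K_i/\mathfrak m^kK_i$. Additivity of multiplicity now gives (2).

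Base change along a tight link commutes with the local cohomology and the Hom in (2), and it preserves lengths. ∎

## 3. Marked ideals

A *step* over a variety $V$ is either a blow-up with smooth centre or a *free step*. A free step is the projection to $V$ from an open subscheme of $V\times\mathbb A^r$, where $r\ge0$. Under a free step all data are pulled back. Under a blow-up, subvarieties are replaced by their strict transforms. A subscript $n$ denotes the transform after $n$ steps.

A *marked ideal* $(I,d)$ on a smooth variety $N$ is a coherent ideal together with an integer $d\geq1$. Its cosupport is the closed set
$$\operatorname{cosupp}(I,d)=\{x\in N:\operatorname{ord}_xI\ge d\}.$$
If a smooth centre $C$ lies in the cosupport, then $I\subset I_C^d$. The transform of $(I,d)$ is then $(t^{-d}I\mathcal O_{N'},d)$, where $t$ is a local equation of the exceptional divisor. A *test sequence* for $(I,d)$ is a sequence of steps whose centres lie in the successive cosupports.

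The *sum* of marked ideals $(I_i,d_i)$ is $(\sum I_i^{d/d_i},d)$ with $d=\prod d_i$. Its cosupport is the intersection of their cosupports, and sums commute with transforms.

Let $\mathcal DI$ be the ideal generated by $I$ and its first derivatives over a ground field of $N$. In characteristic zero, $\mathcal D$ lowers every finite positive order by exactly one.

**Lemma 2.** *Let $(I,d)$ be a marked ideal on $N$, and let $L\subset N$ be a smooth closed hypersurface.*

*(a) There is a marked ideal on $L$ whose transform has cosupport $\operatorname{cosupp}(I_n,d)\cap L_n$ after every test sequence for $(I,d)$ with centres in the $L_j$.*

*(b) Suppose $I_L\subset\mathcal D^{d-1}I$. Then after every test sequence, $\operatorname{cosupp}(I_n,d)\subset L_n$, and $I_n$ has order at most $d$ everywhere.*

We call the marked ideal in (a) the *restriction* of $(I,d)$ to $L$.

*Proof.* For $0\le i<d$, give $I^{(i)}=\mathcal D^iI$ the mark $d-i$, and put $I^{(d)}=\mathcal O_N$. Let $z$ be a local equation of $L$. We claim that the following properties persist for the transforms, along test sequences with centres in the $L_j$.

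- (α) $I^{(i+1)}\subset\mathcal DI^{(i)}$ for $i<d-1$.
- (β) Near each point of $L$ there is a derivation $\partial$ such that $\partial z$ is a unit and $\partial I^{(i)}\subset I^{(i)}+I^{(i+1)}$ for all $i<d$.

By (α), the cosupport of $(I,d)$ lies in that of each $(I^{(i)},d-i)$, so the next transforms are defined. Free steps clearly preserve both properties.

On the chart of a blow-up where $t\in I_C$ generates the exceptional ideal, $t\partial$ is a regular derivation for every derivation $\partial$ below. For $g\in I_C^e$ we have
$$(t\partial)\Big(\frac g{t^e}\Big)=\frac{\partial g}{t^{e-1}}-e\,(\partial t)\,\frac g{t^e}.$$
Taking $g\in I^{(i)}$ and $e=d-i$ gives (α), and gives the inclusions in (β) for $t\partial$. Taking $g=z$ and $e=1$ shows that $(t\partial)(z/t)$ is a unit along $L'=V(z/t)$. This proves the claim.

(a) Take the sum of the $(I^{(i)}|_L,d-i)$ for $i<d$. We drop the subscript $n$. By (α), the cosupport of this sum contains $\operatorname{cosupp}(I,d)\cap L$.

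For the converse, note that at a point of $L$ every function $g$ satisfies
$$\operatorname{ord}g\ge\min(\operatorname{ord}g|_L,\ 1+\operatorname{ord}\partial g).$$
Indeed, if $\operatorname{ord}g<\operatorname{ord}g|_L$, then the initial form of $g$ is divisible by that of $z$. In characteristic zero, $\partial$ then lowers the order of $g$ by exactly one. So at a point of the cosupport of the sum, (β) gives
$$\operatorname{ord}I^{(i)}\ge\min\big(d-i,\ 1+\operatorname{ord}I^{(i)},\ 1+\operatorname{ord}I^{(i+1)}\big).$$
Descending induction on $i$ yields $\operatorname{ord}I^{(i)}\ge d-i$. Now take $i=0$.

(b) The inclusion $I_L\subset I^{(d-1)}$ forces the cosupport, and hence the next centre, to lie in $L$. The inclusion persists, since both sides are divided by $t$. By (α) it gives $z\in\mathcal D^{d-1}I$ at every stage, so $\operatorname{ord}I\le d$. ∎

## 4. The multiplicity as a marked ideal

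**Lemma 3.** *Let $Y\subset\mathbb A^q_k$ be closed, reduced and equidimensional, and let $x\in Y$ be a rational point of multiplicity $m$. There are an étale neighbourhood $Z$ of $x$ in $\mathbb A_k^q$, a marked ideal $(J,m)$ on $Z$, and a smooth closed $N\subset Z$ of pure dimension $\dim Y$, with the following property. After every test sequence for $(J,m)$, the transform $Y_n$ of $Y\times_{\mathbb A^q}Z$ has multiplicity at most $m$ everywhere, and*
$$\{y:e_y(Y_n)=m\}=\operatorname{cosupp}(J_n,m)\subset N_n.$$
*If $m=1$, then $Y$ is smooth at $x$.*

*Proof.* A *model of degree $m$* is a reduced closed subscheme $Y\subset W\times\mathbb A^r$, with $W$ smooth, affine and irreducible, such that:

- $Y\to W$ is finite of generic degree $m$, and every component of $Y$ dominates $W$;
- the coordinates $\theta_1,\dots,\theta_r$ of $\mathbb A^r$ have trace zero on the generic fibre of $Y$.

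Since $W$ is normal, the characteristic polynomial of $\theta_i$ on the generic fibre has regular coefficients. It defines a function
$$\chi_i=\theta_i^m+a_{i2}\theta_i^{m-2}+\dots+a_{im},\qquad a_{ij}\in\mathcal O(W),$$
which vanishes on $Y$. Put $J=(\chi_1,\dots,\chi_r)$ and $N=W\times0$. If $m=1$, then $Y=N$. Since $\partial_{\theta_i}^{m-1}\chi_i=m!\,\theta_i$, we have
$$\operatorname{cosupp}(J,m)=\{(w,0):\operatorname{ord}_wa_{ij}\ge j\text{ for all }i,j\}.\tag{3}$$
For every $w\in W$, the rank formula gives
$$m=\sum_{y\mapsto w}[\kappa(y):\kappa(w)]\;e(\mathfrak m_w\mathcal O_{Y,y}).\tag{4}$$

*Models exist.* Apply Noether normalization to the tangent cone of the given $Y$ at $x$. It gives linear coordinates centred at $x$ such that $\mathfrak m_x\subset\mathcal O_{Y,x}$ is integral over the ideal of the first $\dim Y$ of them. Apply (F2) to the projection onto these coordinates, with $W$ affine and connected. By (4) and (F1), $Y^0\to W$ has degree $m$. Replacing each remaining coordinate $\theta_i$ by $\theta_i-\operatorname{tr}(\theta_i)/m$ makes $Y^0$ a model. Take $Z=(W\times\mathbb A^r)\setminus Y^1$.

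*The assertion holds in a model.* By (4), $e_y(Y)\le m$ for all $y$.

Suppose $w$ satisfies the inequalities in (3). Then the $\theta_i$ are integral over $\mathfrak m_w\mathcal O_Y$. Hence the nonempty fibre over $w$ consists of the single point $y=(w,0)$, and $\mathfrak m_y$ is integral over $\mathfrak m_w\mathcal O_{Y,y}$. So $e_y(Y)=m$ by (4) and (F1).

Conversely, suppose $e_y(Y)=m$, and let $w$ be the image of $y$. By (4) and (F1), $y$ is the only point over $w$, we have $\kappa(y)=\kappa(w)$, and $\mathfrak m_y$ is integral over $\mathfrak m_w\mathcal O_{Y,y}$. Choose $b\in\mathcal O_{W,w}$ with $\theta_i-b\in\mathfrak m_y$. Extend $\operatorname{ord}_w$ to a valuation $v$ on an algebraic closure of the function field of $W$. Integral dependence gives $v(\rho-b)\ge1$ for each of the $m$ roots $\rho$ of $\chi_i$. The roots sum to zero, so $v(b)\ge1$, and hence every $v(\rho)\ge1$. Therefore $\operatorname{ord}_wa_{ij}\ge j$. By the preceding paragraph, $y=(w,0)$.

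*Models persist.* We check that, near every point of $V(J_n)\supset Y_n$, the data form an open part of a model of degree $m$. This is clear for free steps. By (3), a centre is locally $C\times0$, with $C\subset W$ smooth and $a_{ij}\in I_C^j$.

Consider a point of the blow-up where $I_C\subset\mathcal O_W$ does not generate the exceptional ideal. Then some $\theta_i$ does, and $\chi_i/\theta_i^m$ is a unit. So the point is not in $V(J')$.

The other points lie in charts $W'\times\mathbb A^r$. Here $W'$ is an affine chart of $\operatorname{Bl}_CW$ with exceptional equation $t$, and the new coordinates are $\theta_i/t$. On $Y'$ these satisfy the monic equations $\chi_i/t^m$. So $Y'\to W'$ is finite, with the same generic fibre as before. It is a model of degree $m$, and its $J$ and $N$ are the transforms of the old ones. ∎

## 5. Problems and their order

### Boundaries

A *boundary* on $X$ is a finite ordered family $E$ of effective Cartier divisors. A smooth centre $C$ has *normal crossings with $E$* if the following holds at each $x\in C$: the equations of those $H\in E$ that contain $x$, but not the germ of $C$, form part of a regular system of parameters of $\mathcal O_{C,x}$.

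Under the blow-up $\sigma$ of $C$, we replace each $H$ by $\sigma^*H-\sigma^{-1}(C_H)$, where $C_H$ is the union of the components of $C$ contained in $H$. We then append the exceptional divisor as the last member.

Suppose $X$ is closed in a smooth variety $Z$, and $E$ is induced by a simple normal crossings (snc) family on $Z$. Then these are the usual notions. Indeed, the equations of the members containing $C$ extend to a minimal set of generators of $I_C\subset\mathcal O_{Z,x}$, and the remaining equations are independent of those generators.

### Problems

A *problem* $S$ on $(X,E)$ is a rule that prescribes a closed set $S=S_0\subset X$ and, recursively, a closed set $S_n\subset X_n$ at the end of each *test sequence*. This means a sequence of steps in which every centre lies in $S_j$ and has normal crossings with $E_j$. We require that $S_{j+1}$ map into $S_j$. A *solution* is a test sequence of blow-ups that ends with $S_n=\emptyset$.

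A *chart of depth $c\ge0$* consists of an étale map $U\to X$, a closed embedding of $U$ in a smooth variety $Z$, a smooth closed $N\subset Z$, and a marked ideal $(I,d)$ on $N$. After every test sequence, including the empty one, we require:

- **(C1)** the preimage of $S_n$ in $U_n=U\times_XX_n$ equals $\operatorname{cosupp}(I_n,d)$, as subsets of $Z_n$;
- **(C2)** $\dim\mathcal O_{N_n,u}=\dim\mathcal O_{U_n,u}-c$ at each point $u$ of this set.

Here a blow-up of $X_j$ acts on the chart by blowing up in $Z_j$ the preimage in $U_j$ of the centre. A free step acts by removing $(U_j\times\mathbb A^r)\setminus U_{j+1}$ from $Z_j\times\mathbb A^r$.

A *problem of depth $c$* is a problem together with an integer $c$ such that $S$ is covered by charts of depth $c$. Finitely many charts suffice. The charts are not part of the data. They may be shrunk, and their transforms are charts for the transformed problem. Closedness and smoothness of a reduced subset of $S$ can be checked in charts.

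### Morphisms

Let $S$ and $S'$ be problems on $(X,E)$ and $(X',E')$. A *move* replaces a link $\varphi:\mathcal O_{X,x}\to\mathcal O_{X',x'}$ by a link $\mathcal O_{X_1,x_1}\to\mathcal O_{X'_1,x'_1}$ compatible with $\varphi$. Here $X_1\to X$ and $X'_1\to X'$ are test steps taking $x_1$ to $x$ and $x'_1$ to $x'$, and one of the following holds:

- both steps are free, possibly of different relative dimensions;
- both steps are blow-ups, and $\varphi(I_C)$ generates $I_{C'}$.

A link is *faithful* if the equivalence $x\in S\Leftrightarrow x'\in S'$ holds for it and continues to hold after any finite number of moves.

A *morphism* $S'\to S$ is a regular morphism $f:X'\to X$ with $f^*E=E'$, all of whose links are faithful. If $C$ is an allowed centre for $S$, then $f^{-1}(C)$ is allowed for $S'$. By definition, the base change of $f$ is then a morphism of the transformed problems.

### The order

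Let $S$ be a problem of depth $c$ and let $x\in S$. Choose a chart and a point $u$ over $x$, and put
$$\omega(x)=\operatorname{ord}_u(I)/d\in[1,\infty].$$

**Lemma 4.** *The number $\omega(x)$ does not depend on these choices. For a faithful link between problems of the same depth, with $x\in S$, we have $\omega(x')=\omega(x)$.*

*Proof.* To *blow up a point* of $S$, first shrink $X$ around it until its closure is smooth and lies in every boundary member that it meets. Then blow up this closure.

Fix $p\ge1$ and pass to $X\times\mathbb A^1$, with coordinate $t$. Blow up successively $x_0=(x,0),x_1,\dots,x_{p-1}$, where $x_j$ is the point over $x_0$ on the strict transform of $\overline{\{x\}}\times\mathbb A^1$. Its maximal ideal is generated by $t$ and $\mathfrak m_x/t^j$. In the chart, the transformed ideal at the point over $x_j$ and $u$ is $t^{-jd}I$. It has order at least $d$, so these blow-ups are allowed.

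A *tail of length $q\geq1$* continues this test sequence by blowing up points $y_1,\dots,y_q$ of the successive sets $S_n$. We require that $y_1$ lie over $x_{p-1}$, that $y_{i+1}$ lie over $y_i$, and that $\dim\mathcal O_{y_i}=c+1$ for all $i$. We claim that
$$\text{a tail of length }q\text{ exists}\iff q\le p\,(\omega(x)-1).\tag{5}$$

We compute in the chart, over $u$. After the $p$ blow-ups, the fibre of the transform of $N$ over $x_{p-1}$ is a projective space over $\kappa(u)$. Its generic point $\eta$ is its only point at which the transform of $N$ has a one-dimensional local ring. By (C1) and (C2), the only candidate for $y_1$ is the image of $\eta$.

Let $z_i$ be regular parameters of $\mathcal O_{N,u}$. Then $t$ is a uniformizer at $\eta$, and the $z_i/t^p$ are affine coordinates on the projective space. So a function of order $e$ at $u$ has order $pe$ at $\eta$. Hence the transformed ideal $t^{-pd}I$ has order $pd(\omega(x)-1)$ at $\eta$. Blowing up $\eta$ leaves this discrete valuation ring unchanged and lowers the order by $d$. This proves (5). As $p$ varies, (5) determines $\omega(x)$ without reference to a chart.

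Now take a faithful link. By (1), a free move makes it tight, and this move does not change $\omega$. For a tight link, blowing up the two points is a succession of moves, and one blow-up is locally the base change of the other. In particular, $x_j$ and $x'_j$ are tightly linked for each $j$.

A tail over $X$ lifts to a tail over $X'$. At each stage, take for $y'_i$ a generic point of the fibre over $y_i$. That fibre is regular, so the new link is tight. Faithfulness puts $y'_i$ in $S'_n$.

Conversely, take a tail over $X'$, and let $y_1$ be the image of $y'_1$. It lies in $S_n$ by faithfulness. Flatness gives $\dim\mathcal O_{y_1}\le c+1$. Since $y_1$ lies on an exceptional divisor, (C2) gives the opposite inequality. So the link at $y'_1$ is tight. Repeating this argument produces a tail over $X$ of the same length. By (5), $\omega(x')=\omega(x)$. ∎

## 6. Solving problems

**Proposition 5.** *One can assign a solution to every problem of depth $c$, compatibly with base change by all morphisms between problems of depth $c$.*

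*Proof.* We use descending induction on $c$, for varieties whose dimension is at most an arbitrary fixed bound. Blow-ups respect the bound, and the construction does not depend on it. If $c>\dim X$, then $S=\emptyset$ by (C2).

We keep the same letters for transforms. Let $F$ be the initial boundary, and let $G$ be the family of divisors created since the start. Carry a finite set of charts along. Every centre has normal crossings with $G$. So in each chart the exceptional divisors, which induce $G$ on $U$, also induce an snc family on $N$.

While $S\neq\emptyset$, we perform the following *round*, which has four stages.

**Stage 1: the old boundary.** Let $s\geq0$ be the largest number of members of $F$ through a point of $S$. This bound persists along test sequences. Define a problem on $(X,G)$ by
$$T_n=\{x\in S_n: x\text{ lies on }s\text{ members of }F_n\}.$$
A centre in $T_n$ is locally contained in every member of $F_n$ that it meets. Hence test sequences for $T$ are test sequences for $S$.

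Near a point of $T$, shrink a chart so that it meets only the $s$ members of $F$ through that point, and so that their equations lift to functions $h_1,\dots,h_s$ on $Z$. Adding the marked ideals $(h_i|_N,1)$ to $(I,d)$ gives a chart of depth $c$ for $T$.

Fix finitely many such charts covering $T$. From now on, $(I,d)$ and $\omega$ refer to $T$. Stages 2–4 solve $T$. After that, either $s$ has dropped or $S$ is empty, so there are finitely many rounds.

**Stage 2: infinite order.** In each chart, the set $\{\omega=\infty\}$ is the union of the components of $N$ on which $I=0$. So it is closed and smooth, and it has normal crossings with $G$. Blow it up. Those components disappear, and $\omega$ is finite from now on.

**Stage 3: the residual order.** Give each $H\in G$ a locally constant *weight* $a_H:H\to\mathbb Q_{\ge0}$, equal to zero at the start of this stage. For $x\in T$ put
$$\nu(x)=\omega(x)-\sum_{H\ni x}a_H(x).$$
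We will only blow up centres on which $\nu$ has a constant value $\lambda$. The transforms of the members of $G$ then keep their weights. Over a component $C$ of the centre, the exceptional divisor $D$ receives the weight
$$a_D=\lambda-1+\sum_{H\supset C}a_H.\tag{6}$$
This is $\omega-1$ at the generic point of $C$, so it is nonnegative.

In each chart, start with $R=I$, and replace $R$ by $t^{-d\lambda}R$ at each such blow-up. By induction and (6), near each point of the cosupport we have
$$I=R\prod_H h_H^{\,d\,a_H},\qquad \nu=\operatorname{ord}(R)/d,$$
where $h_H$ is an equation of $H$ on $N$. So $\nu$ is nonnegative and upper semicontinuous. Its values and all weights lie in $\frac1\delta\mathbb Z$, where $\delta$ is the product of the marks of the fixed charts.

Suppose that $\lambda=\max_T\nu>0$. We claim that
$$Q_n=\{x\in T_n:\nu(x)=\lambda\}$$
is a problem of depth $c+1$ on $(X,G)$, and that $\nu\le\lambda$ along its test sequences.

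Away from $Q$ no blow-up takes place, so it suffices to work near a chart point $u$ over $Q$. Put $b=d\lambda=\operatorname{ord}_uR$. Choose $z\in\mathcal D^{b-1}R$ of order one at $u$, and shrink the chart so that $L=V(z)$ is a smooth hypersurface of $N$.

Along a test sequence for $Q$, the ideal $R$ transforms as the marked ideal $(R,b)$. By Lemma 2(b), $\nu\le\lambda$ persists and $\operatorname{cosupp}(R_n,b)\subset L_n$. So the preimage of $Q_n$ is the cosupport of $(I_n,d)+(R_n,b)$, and it lies in $L_n$. By Lemma 2(a), the restriction of $(I,d)+(R,b)$ to $L$ gives a chart of depth $c+1$. This proves the claim.

Apply the solution of $Q$ given by induction. It lowers $\max\nu$. After finitely many repetitions, either $T=\emptyset$ or $\nu=0$ on $T$.

**Stage 4: the monomial case.** Now $R$ is the unit ideal near the cosupport. Consider the pairs $(x,\Sigma)$ in which $x\in T$, $\Sigma$ is a set of members of $G$ through $x$, and
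$$a_\Sigma(x):=\sum_{H\in\Sigma}a_H(x)\ge1.$$
Every $x\in T$ occurs in such a pair. Among all pairs, first minimize $r=|\Sigma|$, then maximize $a=a_\Sigma(x)$, and then take the lexicographically first $\Sigma$. Blow up the closed set
$$C=\Big\{x\in T\cap\bigcap_{H\in\Sigma}H:\ a_\Sigma(x)=a\Big\}.$$
In a chart, $C$ is locally the intersection of the members of $\Sigma$ on $N$. So it is smooth and has normal crossings with $G$. After the blow-up, $\nu$ is still zero. By (6) and the minimality of $r$,
$$a_D=a-1<a_H\quad\text{for every }H\in\Sigma.$$

Let $(x',\Sigma')$ be a pair with $x'$ over a point $x\in C$. The transform of some $H\in\Sigma$ misses $x'$.

- If $D\notin\Sigma'$, then $(x,\Sigma')$ was already a pair with the same sum, and $\Sigma'\ne\Sigma$.
- If $D\in\Sigma'$, then replacing $D$ by $H$ gives a pair at $x$ of the same size and with a larger sum. So either $|\Sigma'|>r$, or $|\Sigma'|=r$ and $a_{\Sigma'}(x')<a$.

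Thus $r$ increases; or $r$ is unchanged and $a$ decreases; or both are unchanged and fewer sets attain them. Since $r\le\dim X$, $a\ge1$ and $a\in\frac1\delta\mathbb Z$, finitely many repetitions make $T$ empty.

By Lemma 4, no centre depends on the choice of charts. This completes the construction.

**Functoriality.** Let $f:S'\to S$ be a morphism, and follow the construction on $X$. Each round, and each repetition in Stages 3 and 4, selects an extremal value: $s$, $\lambda$ or $(r,a,\Sigma)$. It then modifies $X$ only over the locus where this value is attained. If that locus misses the image of $f$, these blow-ups pull back to empty ones. Otherwise the same value is extremal on $X'$, and the two constructions agree for the following reasons.

Moves carry local equations of boundary members to local equations of the corresponding members. Since moves for $T$ are moves for $S$, it follows that $f$ is a morphism $T'\to T$.

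By Lemma 4, the links of $f$ preserve $\omega$, and they continue to do so after moves. By (6), they also preserve the weights, and hence $\nu$. So the centres in Stages 2 and 4 correspond under $f$, and in Stage 3, $f$ is a morphism $Q'\to Q$. The solutions of $Q'$ and $Q$ correspond by induction.

Thus the construction commutes with base change by $f$, round by round. ∎

## 7. Proof of the Main Theorem

**Lemma 6.** *The function $\mu$ is bounded on $X$, and $X$ is smooth if $\mu\equiv1$. Let $m\ge\max\mu$ and let $E$ be any boundary. Then*
$$S_n=\{x\in X_n:\mu(x)=m\}$$
*is a problem of depth $0$ on $(X,E)$, and $\mu\le m$ along its test sequences.*

*Proof.* By Lemma 1 we may work étale-locally near a closed point $x$. So assume that $X\subset\mathbb A^q_k$ and that $x$ is rational. Let $Y_1,\dots,Y_h$ be the subvarieties $Y_\xi$ through $x$, with $Y_1$ of the largest dimension. Let $\ell_i$ be their coefficients and $m_i=e_x(Y_i)$.

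If $\mu(x)=1$, then $h=\ell_1=m_1=1$. So $X=Y_1$ near $x$, and $X$ is smooth at $x$ by Lemma 3.

In general, Lemma 3 gives data $(Z_i,J_i,N_i)$ for each $Y_i$. Shrink the $Z_i$ so that they have the same image in $\mathbb A^q$, and so that this image meets no other $Y_\xi$. Let $Z$ be their fibre product over $\mathbb A^q$; it is an étale cover of each $Z_i$. Pull all the data back to $Z$, and put $U=X\times_{\mathbb A^q}Z$.

The associated points of a blow-up correspond to the associated points outside the centre, because the exceptional divisor is Cartier. Hence after any sequence of steps over $X$,
$$\mu=\sum_i\ell_i\,e(Y_{i,n})\quad\text{on }U_n.\tag{7}$$
In particular $\mu\le\mu(x)$ on $U$, so $\mu$ is bounded by quasi-compactness. If $\mu(x)<m$, then no centre of a test sequence ever meets $U_n$, and $\mu<m$ there.

Suppose $\mu(x)=m$. Apply Lemma 3 and (7) inductively along a test sequence. They show that $\mu\le m$ on $U_n$, with equality exactly on
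$$\bigcap_i\operatorname{cosupp}(J_{i,n},m_i)\subset N_{1,n}.$$
Shrink $Z$ so that there is a flag of smooth subvarieties from $Z$ down to $N_1$, each a hypersurface in the preceding one. Restrict the sum of the $(J_i,m_i)$ along this flag, using Lemma 2(a). The result is a marked ideal on $N_1$ that satisfies (C1).

Every $Y_{i,n}$ passes through each point of its cosupport. So at such a point $U_n$ has dimension $\dim Y_{1,n}=\dim N_{1,n}$. This is (C2) with $c=0$. ∎

**Construction.** Start with the empty boundary. While $m=\max\mu\ge2$, apply Proposition 5 to the problem $\{\mu=m\}$ with the current boundary. All its centres lie in the singular locus, and $\max\mu$ drops. After finitely many repetitions the variety is smooth.

Call this smooth variety $X$ again, and consider the problem $\{\mu=1\}$, for which $S_n=X_n$. It has the chart $U=Z=N=X$ with $(I,d)=(0,1)$. Perform only those rounds of Proposition 5 in which $s\ge1$. Their centres lie in the exceptional divisor, and the variety stays smooth. At the end, no point lies on a member of $F$, and $G$ is snc on $N=X$.

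The union of the boundary is always the support of the total exceptional divisor. This proves assertions 1 and 2.

**Functoriality.** By Lemma 1, every link is faithful for the problems $\{\mu=m\}$. So a regular morphism $X'\to X$, with the pulled-back boundary, is a morphism of these problems for every $m\ge\max_X\mu$. Apply Proposition 5 for each $m\ge2$ in decreasing order, and apply it round by round for $m=1$. This proves assertion 3.

**The embedded statement.** Each centre $C_j|_U$ is a smooth closed subscheme of $X_j|_U\subset Z_j$. So its blow-up $Z_{j+1}$ is smooth and contains $X_{j+1}|_U$ as the strict transform.

Inductively, the exceptional divisors of $Z_j\to Z$ form an snc family that induces the boundary of $X_j|_U$. The centre has normal crossings with that boundary. By the remark on boundaries in §5, it therefore has normal crossings with this family in $Z_j$, and the next family is again snc.

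Finally, a regular morphism $Z'\to Z$ induces a regular morphism $U\times_ZZ'\to X$. By assertion 3 the centres correspond, and blow-ups commute with flat base change. This proves assertion 4. ∎
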